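# Order of the transition and failure of volume scaling in diffusive restrictive contact processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restrictive contact processes, in which a new particle needs two occupied neighbours, are standard examples of discontinuous absorbing transitions. From mean-field theory and simulations, Pianegonda and Fiore concluded that two such models, A and B, stay discontinuous at any diffusion rate and obey finite-size scaling with the volume. Here both conclusions are examined by exact methods. On Bethe lattices of coordination $z\ge13$ (A) or $z\ge19$ (B), the discontinuity is proved for every diffusion rate. For any $z\ge4$ it is proved for weak and for strong diffusion. On the square lattice, and for every diffusion rate, the accepted two-peak volume scaling is shown to be impossible. The two numerical criteria for a jump are justified, but if the density relaxes faster than any power at the transition, the pseudo-transition points converge more slowly than any power of the system size. An unconditional proof of the jump on the square lattice is not obtained.

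## 1. Introduction

Transitions into an absorbing state are usually continuous and belong to the directed percolation (DP) class. Requiring two neighbours for each creation is a simple way to make them discontinuous. Whether this survives particle motion is disputed. A Langevin description gives DP behaviour at limited diffusion [1]. Pianegonda and Fiore [2] instead found a discontinuous transition at all diffusion rates in two square-lattice models. They also reported pseudo-transition points $\alpha_L=\alpha_0+O(L^{-2})$ and a variance peak growing as $L^2$. De Oliveira, da Luz and Fiore [3] later developed this into a general finite-size scaling (FSS) theory, in which the quasi-stationary (QS) distribution is a sum of two Gaussians. Further simulations of threshold models revealed metastability and generic two-phase coexistence [4].

Less has been proved. Without diffusion, discontinuity is known on trees of large degree [5] and, in discrete time, on trees and random graphs [6]. Durrett and Neuhauser [7] treated related models in the limit of infinite diffusion. Discontinuity at a fixed large rate was raised as a problem in [8] and has been announced for one-dimensional pair and triplet models [9], a claim not used here. I know of no proof covering all diffusion rates, and of no rigorous test of the FSS.

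This paper addresses three questions. (i) Is the mean-field prediction exact on the Bethe lattice, the natural setting of the pair approximation? (ii) On the square lattice, do the absence of a power law and a bimodal QS distribution imply a jump? (iii) Can the FSS of [2,3] hold? The answer to (i) is yes for large coordination (Theorem 1). The answer to (ii) is yes, provided these features persist asymptotically (Theorems 2 and 3). The answer to (iii) is no (Theorems 3 and 4). Each answer holds for all diffusion rates.

Section 2 defines the models and treats the Bethe lattice. Section 3 contains the square-lattice results, and Section 4 concludes.

## 2. Models and Bethe-lattice analysis

Each site of a lattice of coordination $z$ is empty or occupied, $\eta_x=0,1$. Particles are annihilated at rate $\alpha$. An empty site with $k$ occupied neighbours is filled at rate $b(k)$, where $b(0)=b(1)=0$. For $k\ge2$, $b(k)=k/z$ in model A and $b(k)=1$ in model B. The contents of neighbouring sites are exchanged at rate $\nu$. In the notation of [2], $\nu\propto D/(1-D)$, so $0\le D<1$ corresponds to $0\le\nu<\infty$.

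I use the graphical construction [10], with independent Poisson marks for annihilation, creation and exchange. Creation marks have rate 1, carry a uniform variable $U$, and fill the site if $U<b(k)$. Every mark preserves the order of configurations.

Let $\eta^t$ be the configuration at time 0 of the process started from the full lattice at time $-t$. It decreases with $t$. Its density $\rho(t,\alpha)$ is continuous and non-increasing in $\alpha$. The steady density $\rho(\alpha)=\lim_t\rho(t,\alpha)$ is therefore left-continuous. With $\alpha_0=\sup\{\alpha:\rho(\alpha)>0\}$, the transition is discontinuous exactly when $\rho(\alpha_0)>0$.

Call an empty site *fertile* if $k\ge2$, and let $m_k$ be the density of empty sites with $k$ occupied neighbours. Then
$$\frac{d\rho}{dt}=\sum_{k\ge2}b(k)m_k-\alpha\rho .\tag{1}$$
There are at most $z/2$ fertile sites per particle, so $\alpha_0\le z/2$.

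**Theorem 1.** *On the Bethe lattice the transition is discontinuous for every $\nu\ge0$ if $z\ge13$ (model A) or $z\ge19$ (model B). For every $z\ge4$, it is discontinuous in both models for all sufficiently small and all sufficiently large $\nu$.*

*Proof.* The configurations $\eta^t$ and their limit are *factors of i.i.d.*, that is, functions of independent labels that commute with the symmetries of the tree. I use two known facts about such a process $X$. For sites at distance $d$ [11],
$$|\mathrm{Cov}(X_x,X_y)|\le\kappa_d\,\mathrm{Var}X_x,\qquad \kappa_d=\Big(d+1-\frac{2d}{z}\Big)(z-1)^{-d/2}.\tag{2}$$
For neighbouring sites, the entropies of a finite-valued $X$ satisfy $\frac z2H(X_x,X_y)\ge(z-1)H(X_x)$ [12].

The second fact has a standard consequence. Let $X$ indicate a set of density $s$ that contains both ends of a given edge with probability $us$. Uniformly in $u$,
$$H(X_x)=s\ln(1/s)+O(s),\qquad H(X_x,X_y)=(2-u)s\ln(1/s)+O(s).$$
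Hence the mean degree inside the set obeys
$$zu\le2+o(1)\qquad(s\to0).\tag{3}$$

*Step 1.* I claim that a continuous transition with $\alpha_0>0$ requires
$$\alpha_0\le b(2),\qquad \alpha_0^2\le(z-1)\nu,\qquad \alpha_0\le C_z/\nu .\tag{4}$$
Consider the steady state as $\alpha\uparrow\alpha_0$, so that $0<\rho\to0$. Let $e$ be the number of doubly occupied edges per site.

The occupied and fertile sites form a set of density $\rho+\sum_{k\ge2}m_k=O(\rho)$. It has at least $e+\sum_{k\ge2}km_k$ internal edges per site. By (3),
$$e+\sum_{k\ge2}(k-1)m_k\le\rho+o(\rho).$$
A similar count of fertile sites underlies [6]. Since $b(k)\le(k-1)b(2)$, stationarity in (1) gives
$$\alpha\rho\le b(2)(\rho-e)+o(\rho).\tag{5}$$
This proves the first bound.

Doubly occupied edges are created at rate at least $\sum_k kb(k)m_k\ge2\alpha\rho$. They are destroyed at rate at most $2\alpha e+2(z-1)\nu e$. Thus $\alpha(\rho-e)\le(z-1)\nu e$. Together with (5), $b(2)\le1$ and $e\le\rho+o(\rho)$, this proves the second bound.

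For the third, put $F_x=(1-\eta_x)b(k_x)-\alpha\eta_x$. It has mean zero, and $\langle F_x^2\rangle\le\alpha\rho+\alpha^2\rho\le2\rho$ by the first bound. Applying (2) to $F+\eta$ and $F-\eta$ and subtracting gives $|\langle F_x\eta_y\rangle|\le\frac32\kappa_d\rho$.

Let $g_d=\mathrm{Cov}(\eta_x,\eta_y)$. Set $\Delta_d=g_d-g_{d+1}$ for $d\ge1$ and $\Delta_0=0$. Stationarity of $\langle\eta_x\eta_y\rangle$ reads
$$\nu[(z-1)\Delta_d-\Delta_{d-1}]=\langle F_x\eta_y\rangle,\qquad d\ge1.$$
Both $g_d$ and $\kappa_d$ are summable, so
$$(z-2)\sum_d|\Delta_d|\le\frac{3\rho}{2\nu}\sum_d\kappa_d .$$
Hence $g_2=\sum_{d\ge2}\Delta_d=O(\rho/\nu)$. Creation needs two occupied neighbours, so $\alpha\rho\le\binom z2(\rho^2+g_2)$. Dividing by $\rho$ completes the proof of (4).

*Step 2.* Suppose that every factor of i.i.d. with density $\bar\rho$ has creation rate at least $a\bar\rho$. For $\alpha<a$, equation (1) prevents the decreasing function $\rho(t,\alpha)$ from reaching $\bar\rho$. Thus $\alpha_0\ge a$, whatever $\nu$ is. I make three choices of $\bar\rho$.

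For any $z\ge4$, take $\bar\rho=1-s$ with $s$ small. By (3), an empty site has on average at most $5/2$ empty neighbours. An empty site that is not fertile has at least three. At least one sixth of the empty sites are therefore fertile, and $\alpha_0\ge b(2)s/6>0$. This violates (4) for small and for large $\nu$.

For model A with $z\ge13$, let $\zeta=\sqrt{z-1}-1$. Equation (2) with $d=1$ gives $\langle(1-\eta_x)k_x\rangle\ge\zeta^2\bar\rho(1-\bar\rho)$. Since $b(k)\ge(k-1)/z$ for all $k$, the creation rate is at least $(1-\bar\rho)(\zeta^2\bar\rho-1)/z$. Taking $\bar\rho=1/\zeta$ gives
$$\alpha_0\ge\frac{(\sqrt{z-1}-2)^2}{z}>\frac2z=b(2).$$

For model B, take $\bar\rho=4/z$, so that $\langle k_x\rangle=4$. Equation (2) with $d=2$ gives $\mathrm{Var}\,k_x\le\sigma^2=16(1-1/z)(1-4/z)$. By Cantelli's inequality, $k_x\ge2$ with probability at least $9/(9+\sigma^2)$. The creation rate is thus at least $9/(9+\sigma^2)-\bar\rho$. This exceeds $\bar\rho$ when $9z>8(9+\sigma^2)$, which holds for $z\ge19$. Hence $\alpha_0>1=b(2)$.

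In the last two cases (4) fails for every $\nu$. ∎

## 3. Results for the square lattice

From now on $z=4$, $\nu\ge0$ is arbitrary, and the model is either A or B. Constants $c,C>0$ may depend on the rates, but not on $L$ or $t$. The periodic $L\times L$ lattice has $V=L^2$ sites and $N$ particles, and $\chi=\mathrm{Var}(N)/V$. As in [2], the time decay is considered first and the QS regime second. Two standard estimates are needed.

*Locality.* Trace paths backwards in time from $(x,0)$. A path crosses the edge at an exchange mark, and may move to any neighbour at a creation mark. The state of $x$ is determined by the marks these paths meet and by the initial values at their endpoints.

With $\mu=4(\nu+1)$, the probability that some path makes at least $j$ moves in time $2t$ is at most $(2\mu t)^j/j!$. This is at most $e^{-j}$ for $j\ge R=\lceil2e^2\mu t\rceil$.

Let $\tilde\eta^s_x$ be computed using only the marks in the square of radius $R$ around $x$. For $t\ge1$ and $s\le2t$, uniformly in $\alpha$,
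$$\mathrm{Prob}(\tilde\eta^s_x\ne\eta^s_x)\le e^{-t}.\tag{6}$$
The same holds on the torus when $L\ge2R+3$, with the same law for the truncated variables. Disjoint squares are independent, so the configuration $\eta^s$ satisfies
$$\chi\le C(t^2+Ve^{-t}).\tag{7}$$

*Change of rate.* This step is in the spirit of Chayes et al. [13]. Let the event $E$ depend on the marks in a space-time region of volume $\Omega$. If $r>1$ and $r|\alpha'-\alpha|\le\alpha$, then
$$\mathrm{Prob}_{\alpha'}(E)\le\mathrm{Prob}_\alpha(E)^{1-1/r}\exp\!\big[r\Omega(\alpha'-\alpha)^2/\alpha\big].\tag{8}$$
To see this, put $v=(\alpha'-\alpha)/\alpha$. If the region contains $j$ annihilation marks, the likelihood ratio is $(1+v)^je^{-v\alpha\Omega}$. Its $r$th moment is
$$\exp\{\alpha\Omega[(1+v)^r-1-rv]\}\le\exp(\alpha\Omega r^2v^2),$$
and Hölder's inequality gives (8).

The first criterion of [2] is the absence of algebraic decay at $\alpha_0$. Write
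$$\varepsilon(t)=\rho(t,\alpha_0)-\rho(\alpha_0).$$
A finite-size argument of the kind familiar from percolation [14] makes the criterion precise.

**Theorem 2.** *If $\alpha_0>0$, then $\rho(t,\alpha_0)\ge c/t^2$ for large $t$. In particular, $\varepsilon(t)=o(t^{-2})$ implies a discontinuous transition.*

*Proof.* Let $I$ be the set of endpoints at time $-t$ of the paths from $(x,0)$. If $\eta_x^{(j+1)t}=1$, then $\eta^t_x=1$, and some site of $I$ is occupied at time $-t$ in the process started at $-(j+1)t$. Marks before and after $-t$ are independent. The tail bound on the number of moves therefore gives
$$\rho((j+1)t,\alpha)\le\langle|I|\eta^t_x\rangle\,\rho(jt,\alpha)\le Ct^2[\rho(t,\alpha)+e^{-t}]\,\rho(jt,\alpha).$$
If the last prefactor were below 1 at $\alpha_0$, it would also be below 1 at a slightly smaller $\alpha$. The density would vanish there, contradicting the definition of $\alpha_0$. ∎

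Now consider the QS distribution $\pi$. It is the long-time limit of the law of the process started from the full torus and conditioned on $N>0$. Started from $\pi$, the law on non-empty configurations at time $t$ is $e^{-\lambda t}\pi$. The decay rate is $\lambda=-\lim T^{-1}\ln S(T)$, where $S$ is the survival probability of the full torus. Hence $\lambda$ is non-decreasing in $\alpha$. Put
$$P(n)=\pi(N=n),\qquad G(n)=\pi(N\ge n),\qquad h=P(1).$$
Absorption occurs only from one-particle states, so $\lambda=\alpha h$.

Call a sequence $\alpha_L$, lying in a compact subset of $(0,\infty)$, *bimodal* if there are constants $\rho_1,w>0$ and $n_0$ such that, at $\alpha_L$,
$$G(\rho_1V)\ge w,\qquad \max_{n\le n_0}P(n)\ge w/V .\tag{9}$$
This includes the situation described in [2]: an active peak of non-vanishing weight, and an equally high absorbing peak at density $O(1/V)$.

**Theorem 3.**

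*(a) For all $\alpha>0$, $L\ge3$ and $n\ge1$,*
$$G(n)\le n^{-h},\qquad P(n)\le(1+2/\alpha)^{n-1}h .\tag{10}$$

*(b) If $h$ and $h'$ correspond to $\alpha<\alpha'$, then*
$$1-\frac{2L(\alpha'-\alpha)}{\alpha'\sqrt{h'}}\;\le\;\frac h{h'}\;\le\;\frac{\alpha'}\alpha .\tag{11}$$

*(c) Every limit point $\alpha_*$ of a bimodal sequence satisfies $\rho(\alpha_*)\ge\rho_1$. Hence $\limsup\alpha_L\le\alpha_0$. If $\alpha_L\to\alpha_0$, the transition has a jump of at least $\rho_1$.*

*Proof.* (a) I balance the probability flux out of $\{N\ge n\}$, as is done for one-step processes in [15]:
$$\alpha nP(n)-J_{n-1}=\alpha hG(n).$$
Here $J_{n-1}$ is the creation flux from states with $n-1$ particles, and $0\le J_{n-1}\le2(n-1)P(n-1)$.

The lower bound on $J$ gives $G(n+1)\le(1-h/n)G(n)$. Hence $G(n)\le\exp(-h\sum_{j<n}1/j)\le n^{-h}$. The upper bound gives $P(n)\le h+(2/\alpha)P(n-1)$, and induction completes (10).

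(b) The upper bound is $\lambda\le\lambda'$. For the lower bound, put $\delta=\alpha'-\alpha$ and $r=\alpha'\sqrt{h'}/(L\delta)$. The claim is trivial if $r\le1$. Otherwise note that $r\delta\le\alpha'$. Apply (8), with the two rates interchanged, to survival up to time $T$, for which $\Omega=VT$. Letting $T\to\infty$ gives
$$\alpha h\ge(1-1/r)\alpha'h'-rV\delta^2/\alpha'=\alpha'h'-2L\delta\sqrt{h'} .$$
Divide by $\alpha'h'$ and use $\alpha<\alpha'$.

(c) Equations (9) and (10) give
$$h\le\frac{\ln(1/w)}{\ln(\rho_1V)},\tag{12}$$
so $\lambda\to0$. Fix a time $s$. The full torus dominates $\pi$, so at time $s$ it has $N\ge\rho_1V$ with probability at least $we^{-\lambda s}\to w$. By (6) and (7) with $t=\sqrt L$, the density $N/V$ at time $s$ converges in probability to $\rho(s,\alpha_*)$ along the subsequence. Hence $\rho(s,\alpha_*)\ge\rho_1$ for every $s$. ∎

Part (c) justifies the bimodality criterion. Parts (a) and (b) exclude both forms of the volume scaling that has been attached to it.

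In the picture of [2], the absorbing peak holds $O(1)$ particles and the active peak is narrow. A distribution concentrated on these two peaks has $\chi\propto V$ only if both keep a non-vanishing weight. But whenever the active peak does so, (10) and (12) limit the weight of $n\le n_0$ to $O(1/\ln L)$, for each fixed $n_0$. Such a distribution therefore has $\chi=o(V)$.

In the theory of [3], the absorbing peak is a Gaussian centred at zero density, with variance proportional to $1/V$. Its weight is a non-constant function $W(y)$ of $y=V(\alpha-\alpha_0)$. Thus $h\simeq cW(y)/L$. However, (11) shows that if $Vh\to\infty$ at one value of $y$, then
$$h(y')/h(y)\to1\quad\text{for every fixed }y'.$$
This is a contradiction. The same argument excludes any absorbing peak of weight $W(y)$ whose shape is independent of $y$, is maximal at $n=1$ and has width $o(V)$.

It remains to locate the pseudo-transition points. The next result shows that fast relaxation at $\alpha_0$ forces them to converge slowly.

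**Theorem 4.** *Let $\alpha_0>0$, and suppose one of the following holds.*

*(a) $\varepsilon(t)=O(t^{-K})$ with $K>3$. Set $\delta_L=L^{-a}$, for any $a>6/(K+1)$.*

*(b) $\varepsilon(t)=O(e^{-ct^\gamma})$ with $0<\gamma\le1$. Set $\delta_L=c'(\ln L)^{-(3-\gamma)/(2\gamma)}$, with $c'>0$ small enough.*

*Then every bimodal sequence converges to $\alpha_0$ and satisfies*
$$\alpha_L-\alpha_0>\delta_L\quad\text{for all large }L.\tag{13}$$
*In case (b), given any $p$, the constant $c'$ can also be chosen so that runs from the full torus have $\chi=O((\ln L)^{2/\gamma})$ at all times up to $L^p$, whenever $|\alpha-\alpha_0|\le\delta_L$.*

*Proof.* By Theorem 2, $\rho(\alpha_0)>0$. Take $|\alpha-\alpha_0|\le\delta=\delta_L$ and a time $1\ll t\ll L$. On the torus, let $q$ be the probability that $\eta^t\ne\eta^{2t}$ or that $\eta^t$ is empty.

*Step 1: a bound on $q$.* At $\alpha_0$, on the infinite lattice, $\eta^t_x\ne\eta^{2t}_x$ has probability $\rho(t,\alpha_0)-\rho(2t,\alpha_0)\le\varepsilon(t)$. By (6), the truncated variables differ with probability at most $\varepsilon(t)+2e^{-t}$. They depend on a volume $\Omega\le Ct^3$. Equation (8) transfers this bound to $\alpha$, and (6) transfers it to the untruncated variables on the torus.

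Next, (8) with $r=2$ and the rates interchanged gives $\mathrm{Prob}_\alpha(\tilde\eta^t_x=1)\ge ce^{-C\delta^2t^3}$. The torus contains $c(L/t)^2$ disjoint squares of radius $R$, whose truncated variables are independent. Combining the two estimates, for fixed $r>1$ and large $L$,
$$q\le V[\varepsilon(t)+2e^{-t}]^{1-1/r}e^{Cr\delta^2t^3}+3Ve^{-t}+\exp\!\big[-c(L/t)^2e^{-C\delta^2t^3}\big].\tag{14}$$

*Step 2: a bound on $\lambda$.* Start a copy of the process from the full torus at each time $jt$, $j\ge0$, all copies using the same marks. Let $E_j$ be the event that, at time $(j+2)t$, copies $j$ and $j+1$ differ or copy $j+1$ is empty. It has probability $q$ and is independent of $(E_0,\dots,E_{j-2})$.

Copies that agree once agree forever. So if none of $E_0,\dots,E_{j-1}$ occurs, copy 0 is alive at time $(j+1)t$. The probability $A_j$ that none occurs satisfies
$$A_0=1,\qquad A_1=1-q,\qquad A_{j+1}\ge A_j-qA_{j-1}.$$
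For $q\le1/4$, induction gives $A_{j+1}\ge(1-2q)A_j$. This is the simplest case of the Lovász local lemma [16]. Therefore
$$\lambda\le-\frac{\ln(1-2q)}t\le\frac{4q}t.\tag{15}$$

*Step 3: choice of $t$.* In case (a) it suffices to treat $a<3/2$. Take $t=L^{2a/3}$, so that $\delta^2t^3=1$. Since $2a(K+1)/3>4$, we can fix $r$ so large that $t^{1+K(1-1/r)}\gg V^2$. Then (14) gives $q=o(t/V)$.

In case (b) take $r=2$ and $t=(M\ln L)^{1/\gamma}$. Then $\delta^2t^3=c'^2M^{3/\gamma}\ln L$. Choose $M$ large, and then $c'$ so small that $e^{2C\delta^2t^3}\le L$. Equation (14) gives $q\le L^{-p-4}$ for any prescribed $p>0$.

In both cases (15) gives $\lambda=o(1/V)$ at $\alpha_0+\delta_L$, and hence at every smaller $\alpha$. By (10), the second condition in (9) fails there. This proves (13), and Theorem 3(c) gives $\alpha_L\to\alpha_0$.

Finally consider $\chi$ in case (b). For times $T\le2t$, use (7). For $2t<T\le L^p$, the coupling of Step 2 and monotonicity in $T$ give $\mathrm{Prob}(\eta^T\ne\eta^t)\le\lceil T/t\rceil q\le V^{-2}$. The variance of $N$ then differs from its value at time $t$ by $O(1)$, and (7) applies again. ∎

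Since $6/(K+1)<3/2$, the law $\alpha_L-\alpha_0=O(L^{-2})$ fails as soon as $\varepsilon(t)=O(t^{-K})$ for some $K>3$. If the relaxation is faster than every power, the shift decays more slowly than every power. For exponential relaxation it is at least $c/\ln L$. This last scale is the one predicted heuristically by droplet nucleation theory in two dimensions [17], but the proof makes no assumption about droplets.

## 4. Conclusions

Diffusion of any strength preserves the discontinuous transition of models A and B on Bethe lattices of large coordination. For $z=4$, the case of the pair approximation in [2], this is proved only for weak and for strong diffusion.

On the square lattice, the two signatures of a jump used in [2] are sound if they persist at large times and sizes. The accompanying scaling is not. At every diffusion rate, the two-peak forms of [2,3] contradict exact inequalities for the QS distribution. Moreover, an $L^{-2}$ shift is incompatible with fast relaxation at the transition. Under fast relaxation the pseudo-transition points lie above $\alpha_0$ and drift slowly, so extrapolations in $1/L^2$ need care. The agreement found in simulations can describe only a finite range of sizes.

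Two problems remain open. One is to prove the jump on the square lattice without a hypothesis on relaxation or bimodality. The other is to find an upper bound matching (13).
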